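\documentclass[12pt,reqno,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Vol}{{\rm Vol}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}

\title{Embedded chains of regular tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glue regular tetrahedra of unit edge length face to face, one after the other,
so that no two of them overlap.
We prove that such a chain can be led from a given position to within $\e$ of
any position that does not overlap the first one, using $O(D+\log(1/\e))$
tetrahedra, where $D$ is the distance of the two positions.
In particular, the smallest gap in an almost closed ring of at most $n$
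tetrahedra is between $3^{-n}$ and $e^{-cn}$ for large $n$.
The previous upper bound was $O(1/n)$ along a subsequence.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $T_1\subset\R^3$ be a tetrahedron, by which we always mean a regular one
with edges of length 1.
Reflect it in one of its faces to get $T_2$, reflect $T_2$ in one of its three
other faces to get $T_3$, and so on.
We call $T_1,\ldots,T_n$ a {\em chain} of length $n$.
The chain is {\em embedded} if no two of its tetrahedra overlap, that is, if
their interiors are pairwise disjoint.

In this paper we determine which positions can be approximated by the end of
an embedded chain, and how long the chain has to be for a given precision.

The subject goes back to Steinhaus \cite{Ste}, who asked in 1957 whether a
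chain can close up to form a ring.
For the other four Platonic solids there are such rings.
For the tetrahedron, \'Swierczkowski \cite{Swi} proved that there are none,
even if overlaps are allowed.
Other proofs were given by Dekker \cite{Dek}, Mason \cite{Mas} and Stewart
\cite{Stw}.

What is known about approximation depends very much on whether overlaps are
allowed.
If they are, then the question is about a finitely generated group of
isometries.
The rotation parts of this group are dense \cite{Stw}, and strong quantitative
tools are available from the work of Bourgain and Gamburd \cite{BG},
Lindenstrauss and Varj\'u \cite{LV}, and Boutonnet and Ioana \cite{BI}.
These do not produce embedded chains by themselves.
Six tetrahedra around an edge already overlap, so embedded chains form an
exponentially small proportion of all chains.

For embedded chains, attention has centered on a later question of
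\'Swierczkowski, quoted in \cite{EW2}: can a ring be closed up to an
arbitrarily small error?
To make this precise, write $\rho(T,T')$ for the Hausdorff distance between the
vertex sets of two tetrahedra.
The {\em gap} of the chain $T_1,\ldots,T_n$ is the least value of
$\rho(T_0,T_n)$ over those $T_0$ for which $T_0,T_1,\ldots,T_n$ is a chain.
We denote by $\gamma(n)$ the smallest gap of an embedded chain of length at
most $n$.

Elgersma and Wagon \cite{EW1} found by computer an embedded chain of length 540
whose gap is about $10^{-17}$.
Later they proved that $\gamma(n)\to0$, see \cite{EW2} and \cite{EW3}.
Their ring consists of four long helices placed with mirror symmetry.
The symmetry reduces the problem to a single Diophantine inequality, and
continued fractions give $\gamma(n)=O(1/n)$ for infinitely many $n$.
We are not aware of a better bound.

This leaves two questions open.
The first is the true rate of decay of $\gamma(n)$; the computer examples are
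far better than $1/n$.
The second is whether an embedded chain can reach a general position, where no
symmetry is available.
We begin with the answer to the first, which is a consequence of our main
result.

\begin{thm}\label{th_gap}
There is a constant $c>0$ such that for all sufficiently large $n$
\[
3^{-n}\le\gamma(n)\le e^{-cn}.
\]
\end{thm}

The lower bound follows at once from \'Swierczkowski's theorem; the new part is
the upper bound.

The last tetrahedron of an embedded chain of length at least 2 does not overlap
the first one, and this property passes to limits.
The main result of the paper says that there is no other restriction, and that
the precision is always exponential in the length.

\begin{thm}\label{th_main}
There is an absolute constant $C$ with the following property.
Let $T'$ and $T''$ be tetrahedra with disjoint interiors at distance $D$ from
each other, and let $L\ge C(1+D)$.
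Then there is an embedded chain $T_1,\ldots,T_n$ such that
\[
T_1=T',\qquad \rho(T_n,T'')\le e^{-L/C}\qquad\text{and}\qquad L/C\le n\le L.
\]
\end{thm}

The tetrahedra $T'$ and $T''$ are allowed to touch.
Theorem \ref{th_gap} comes from the case when they have a common face.

Apart from the value of $C$, the theorem cannot be improved, not even for
chains with overlaps.
Clearly a length of order $D$ is needed.
Furthermore, there are at most $3^n$ chains of length $n$ starting with $T'$,
and the positions of a tetrahedron form a manifold of dimension 6.
By the Borel--Cantelli lemma, for almost every $T''$ only finitely many of
these chains satisfy $\rho(T_n,T'')<3^{-n/6}/n$.

We do not determine the best constants in the exponents.
Ours depend on a spectral gap (Theorem A in Section \ref{sc_small}), and we
make no attempt to compute them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
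\section{Notation and outline}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sc_nota}

Let $G$ be the group of orientation preserving isometries of $\R^3$.
For $g\in G$ we write $g(x)=v(g)+\theta(g)x$ with $v(g)\in\R^3$ and
$\theta(g)\in\SO(3)$.
We regard $\SO(3)$ as the stabilizer of the origin, and we denote translation
by $x$ by $\tau_x$.
The product of Lebesgue measure and the Haar probability measure of $\SO(3)$
is denoted by $\Vol$.
It is invariant under inversion and under multiplication from either side.

Using the operator norm, we put
\[
|g|=|v(g)|+\|\theta(g)-1\|,\qquad d(g,g')=|g^{-1}g'|,
\]
and $B(r)=\{g\in G:|g|<r\}$.
Then $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$, so $d$ is a left invariant metric.
A direct calculation gives
\begin{equation}\label{eq_conj}
|kgk^{-1}|\le(1+|k|)|g|\qquad\text{and}\qquad|g(x)-x|\le(1+|x|)|g|
\end{equation}
for $g,k\in G$ and $x\in\R^3$.
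Writing $g_i'=g_i(g_i^{-1}g_i')$ and moving the factors in brackets to the
right, we deduce
\begin{equation}\label{eq_prod}
d(g_1\cdots g_n,g_1'\cdots g_n')
\le\Big(1+\sum_{i=1}^n|g_i|\Big)\sum_{i=1}^nd(g_i,g_i').
\end{equation}

Let ${\bf e}=(0,0,1)$.
The {\em tilt} $a(g)$ of $g\in G$ is the angle between $\theta(g){\bf e}$ and
${\bf e}$.
It satisfies
\[
a(g^{-1})=a(g),\qquad a(gg')\le a(g)+a(g'),\qquad a(g)\le2\|\theta(g)-1\|.
\]

Our chains are assembled from pieces of the Boerdijk--Coxeter helix, or {\em
tetrahelix}, as are the rings in \cite{EW2}.
Let $\alpha=\arccos(-2/3)$ and
\[
p_j=\Big(\frac{3\sqrt3}{10}\cos j\alpha,\ \frac{3\sqrt3}{10}\sin j\alpha,\
\frac{j}{\sqrt{10}}\Big)\qquad(j\in\Z).
\]
Any four consecutive points $p_j$ are the vertices of a tetrahedron.
We denote by $T$ the one with vertices $p_0,p_1,p_2,p_3$ and by $\Delta$ its
face $p_0p_1p_2$.
Note that $T$ lies within distance 2 of the origin.

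Let $h\in G$ be the screw motion with $h(p_j)=p_{j+1}$.
Thus $v(h)={\bf e}/\sqrt{10}$ and $\theta(h)=r_\alpha$, where $r_\phi$ is the
rotation about ${\bf e}$ by the angle $\phi$.
Since $2\cos\alpha$ is not an algebraic integer, $\alpha/\pi$ is irrational.
The two halves of the tetrahelix are
\[
H^-=\bigcup_{j<0}h^jT\qquad\text{and}\qquad H^+=\bigcup_{j\ge0}h^jT.
\]
Let $b\in G$ be the rotation of order 3 that fixes $p_3$ and maps $p_0$ to
$p_1$, $p_1$ to $p_2$ and $p_2$ to $p_0$.

A {\em word} is a finite sequence of the letters $h$ and $b$; inverses are not
allowed.
We use the same symbol for a word and for its product in $G$.
The number of letters $h$ in $w$ is denoted by $\ell(w)$.
To each way of writing $w=uhu'$ we associate the tetrahedron $uT$.
These tetrahedra form a chain of length $\ell(w)$, which we call the chain of
$w$.
Indeed, $uT$ is entered through the face $u\Delta$ and is left through the face
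$uh\Delta$, and $b$ preserves both $T$ and $\Delta$.
The chain of $w$ and the point $v(w)$ lie within distance $\ell(w)+3$ of the
origin.

We call $w$ a {\em joint} if $\theta(w){\bf e}\ne-{\bf e}$ and the two-sided
infinite chain made of $H^-$, the chain of $w$ and $wH^+$ is embedded.
If $w$ is a joint, then so is $h^iwh^j$ for $i,j\ge0$.

We describe the plan of the proof.
It rests on the following observation.
Inserting a fixed power of $h$ into all words of a family pulls their parts
away from each other, and so it prevents overlaps.
On the other hand, multiplication by a fixed element preserves $\Vol$.
Hence the rate at which a family of words expands subsets of $G$ is not
affected by the insertion.

Section \ref{sc_joint} contains the geometry: we construct joints and give two
rules for concatenating them.
In Section \ref{sc_small} we combine the above observation with a spectral gap
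to get finite families of joints that expand small sets by an arbitrarily large
factor.
Part of this factor is spent on keeping the chain pointed upwards, which makes
it embedded however long it is.
The outcome is that joints of length $O(n)$ are $e^{-n}$-dense in some ball of
radius $n^{-14}$ in $G$.
We have no control over the center of this ball.
This defect is removed in Section \ref{sc_large}, where we show that every
distant target in a narrow cone can be approximated.
In Section \ref{sc_proof} we prove Theorem \ref{th_main} by inserting such an
approximation into one side of a large polygon, and in Section \ref{sc_gap} we
deduce Theorem \ref{th_gap}.

The letters $c$ and $C$ stand for positive constants, which may change from
line to line.
They are absolute unless we say otherwise.
We put $\delta=1/100$ once and for all.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
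\section{The tetrahelix and its joints}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sc_joint}

This section consists of five elementary lemmata.
The first two are calculations with the tetrahelix; similar ones appear in the
proof of \cite[Theorem 4]{EW2}.
The other three build new joints from old ones.

If $f$ is an affine function, then $j\mapsto f(p_j)$ is a linear combination of
$1$, $j$, $\cos j\alpha$ and $\sin j\alpha$.
Every such combination arises in this way, and it is determined by its values
at $j=0,1,2,3$.
For example, if $\beta$ is the affine function that vanishes on $\Delta$ and
equals 1 at $p_3$, then
\begin{equation}\label{eq_beta}
\beta(p_j)=\frac3{10}\Big(j-1-\frac{\sin((j-1)\alpha)}{\sin\alpha}\Big).
\end{equation}

\begin{lem}\label{lm_basic}
The empty word, $h$ and $b$ are joints, and $\theta(b){\bf e}\neq\pm{\bf e}$.
\end{lem}
\begin{proof}
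Since $|\sin k\alpha|\le|k|\sin\alpha$ for $k\in\Z$, formula \eqref{eq_beta}
shows that $\beta\ge0$ on $H^+$ and $\beta\le0$ on $H^-$.
Applying $h^j$, we see that $h^iT$ and $h^jT$ are separated by a plane for
$i<j$, so the tetrahelix is embedded.
As $\beta\circ b=\beta$, the plane of $\Delta$ also separates $H^-$ from
$bH^+$.
Finally, $\theta(b)$ is a rotation of order 3 about the normal of $\Delta$,
and this normal is not vertical.
\end{proof}

\begin{lem}\label{lm_half}
Let $T'$ be a tetrahedron contained in a closed half-space $\Pi$ with inner
unit normal $\nu$.
Then there is $g\in G$ such that
\[
gT=T',\qquad gH^+\subset\Pi\qquad\text{and}\qquad
\langle\theta(g){\bf e},\nu\rangle\ge1/4.
\]
\end{lem}
\begin{proof}
We can choose $g\in G$ with $gT=T'$ such that, among the vertices of $T$, the
function $\langle g(x),\nu\rangle$ is smallest at $p_0$ and largest at $p_3$.
(The orientation can be corrected by swapping the images of $p_1$ and $p_2$.)
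Write
\[
\langle g(x)-g(p_0),\nu\rangle=Af(x),
\]
where $f$ is affine and $f(p_3)=1$.
The number $A$ is at least the diameter $1/\sqrt6$ of the inscribed ball of
$T$.

The vector $(f(p_0),\ldots,f(p_3))$ is a convex combination of $(0,0,0,1)$,
$(0,1,1,1)$, $(0,0,1,1)$ and $(0,1,0,1)$.
The corresponding four affine functions take at $p_j$ the values
\[
\beta(p_j),\qquad1+\beta(p_{j-1}),\qquad
\frac12+\frac{2s}5+\frac{3S}{10},\qquad\frac12+\frac s5-\frac{3S}5,
\]
where $s=j-3/2$ and $S=\sin(s\alpha)/\sin(\alpha/2)$.
We have $|S|\le\sqrt{6/5}$, so all four values are non-negative for $j\ge4$,
and hence for $j\ge0$.
Thus $f\ge0$ on $H^+$, which gives $gH^+\subset\Pi$.

In each of the four formulae, the linear term in $j$ has coefficient at least
$1/5$.
Therefore $\langle\theta(g){\bf e},\nu\rangle\ge\sqrt{10}A/5>1/4$.
\end{proof}

The first rule for concatenation allows turns by arbitrary angles, but it gives
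no bound on the length of the helix between the two joints.

\begin{lem}\label{lm_two}
Let $w$ and $w'$ be joints.
For all but at most two $\phi\in\R/2\pi\Z$, the word $wh^Nw'$ is a joint
whenever $N$ is sufficiently large and $N\alpha$ is sufficiently close to
$\phi$ modulo $2\pi$.

In particular, for any two finite sets $\Omega,\Omega'$ of joints there is $N$
such that $\Omega h^N\Omega'$ consists of joints.
\end{lem}
\begin{proof}
Put $u=\theta(w)^{-1}{\bf e}$ and $u'=\theta(w'){\bf e}$.
Neither of these is $-{\bf e}$.
We claim that, apart from at most two values of $\phi$, there is a unit vector
$\xi$ that has positive scalar product with each of $u$, ${\bf e}$ and
$r_\phi u'$.
If $u={\bf e}$ or $u'={\bf e}$, then there are at most two different vectors in
this list, and they are not opposite.
Otherwise the three vectors are linearly independent for all but two $\phi$.
In both cases the claim follows.

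Let $N\alpha$ be so close to $\phi$ that $\langle\xi,r_{N\alpha}u'\rangle>0$.
Then $r_{N\alpha}u'\ne-u$, which means $\theta(wh^Nw'){\bf e}\ne-{\bf e}$.

Apply $w^{-1}$ to the infinite chain associated to $wh^Nw'$.
The result has three parts.
The middle one is $T,\ldots,h^{N-1}T$.
The part before it lies within distance $C$ of the ray $\{-tu:t\ge0\}$, and the
part after it lies within distance $C$ of the ray
$\{N{\bf e}/\sqrt{10}+tr_{N\alpha}u':t\ge0\}$.
Here $C$ depends only on $w$ and $w'$.
If $N$ is large, then the first and the third part are separated by a plane
orthogonal to $\xi$.
The union of the first two parts is embedded because $w$ is a joint, and the
union of the last two is embedded because $w'$ is.

The last statement follows, since $\alpha/\pi$ is irrational.
\end{proof}

\begin{lem}\label{lm_dense}
The rotation parts of the joints are dense in $\SO(3)$.
The group $\Gamma$ generated by $h$ and $b$ is dense in $G$.
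\end{lem}
\begin{proof}
Let $X$ be the closure of the set of rotation parts of joints.
If $w,w'$ are joints, then $\theta(w)r_\phi\theta(w')\in X$ for all but two
$\phi$ by Lemma \ref{lm_two}, and hence for all $\phi$.
So $X$ is a closed subsemigroup of a compact group, and therefore it is a
group.
It contains all $r_\phi$, and it contains $\theta(b)$, which does not preserve
their axis.
Hence $X=\SO(3)$.

A discrete subgroup of $G$ is virtually abelian by Bieberbach's theorem.
Since $\theta(\Gamma)$ is dense, $\Gamma$ is not discrete, so the Lie algebra
$\mathfrak l$ of $\overline\Gamma$ is non-zero.
Both $\mathfrak l\cap\R^3$ and the projection of $\mathfrak l$ to
$\mathfrak{so}(3)$ are invariant under $\theta(\Gamma)$, and hence under
$\SO(3)$.

Suppose that $\mathfrak l\cap\R^3=0$.
Then $\mathfrak l\cong\mathfrak{so}(3)$, so the identity component of
$\overline\Gamma$ is compact and projects onto $\SO(3)$.
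It has a unique fixed point, which must be fixed by $\Gamma$.
This is impossible, as $h$ has no fixed point.
Thus $\overline\Gamma$ contains all translations, and $\overline\Gamma=G$.
\end{proof}

The second rule allows only moderate turns, but it applies to any number of
joints.
A {\em block} is either the letter $h$ or a word $h^Nwh^N$, where $w$ is a
joint and $N\ge20(\ell(w)+5)$.
Blocks are joints.
Their rotation parts are dense in $\SO(3)$, since we may take $N$ with
$r_{N\alpha}$ close to 1.

We say that a word is {\em $t$-straight} if it is a concatenation
$s_1\cdots s_k$ of blocks such that $a(s_1\cdots s_i)\le t$ for all $i\le k$.
Note that if $w$ is $t$-straight and $w'$ is $t'$-straight, then $ww'$ is
$\max\{t,a(w)+t'\}$-straight, and in particular it is $(t+t')$-straight.

\begin{lem}\label{lm_straight}
Every $1$-straight word is a joint.
\end{lem}
\begin{proof}
The condition $\theta(w){\bf e}\neq-{\bf e}$ is clear.
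The infinite chain that we have to consider is described by
\[
\cdots hhw_1h^{n_1}w_2h^{n_2}\cdots w_khh\cdots,
\]
where the $w_i$ are joints and $n_i\ge20(l_i+l_{i+1})$ with $l_i=\ell(w_i)+5$.
We refer to the $k+1$ powers of $h$ displayed here as runs.

We follow the height (that is, the third coordinate) of the point $v(u)$, as
$u$ goes through the initial segments of the word.
The axis of each run makes an angle at most 1 with ${\bf e}$, so each letter of
a run increases the height by at least $(\cos1)/\sqrt{10}>1/6$.
Let $z_i$ be the height at the beginning of $w_i$.
Then
\[
z_{i+1}-z_i\ge n_i/6-l_i>l_i+l_{i+1}.
\]

The tetrahedra of $w_i$ and of the run before it lie at heights at most
$z_i+l_i$.
Those of $w_i$ and of the run after it lie at heights at least $z_i-l_i$.
It follows that a horizontal plane separates everything up to the end of $w_i$
from everything from the beginning of $w_{i+1}$ on.
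Any two tetrahedra that are not separated in this way belong to the union of
some $w_i$ and its two adjacent runs (or to the tetrahelix if $k=0$).
They do not overlap, because $w_i$ is a joint.
\end{proof}

For the rest of the paper we fix a finite set $J$ of blocks such that every
unit vector makes an angle less than $\delta$ with $\theta(j){\bf e}$ for some
$j\in J$.
In other words,
\begin{equation}\label{eq_steer}
\text{for every $g\in G$ there is $j\in J$ with $a(gj)<\delta$.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation on small scales}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sc_small}

In this section we show that straight words fill a ball of polynomially small
radius with exponential precision.

\begin{prp}\label{pr_small}
For every sufficiently large integer $n$ there is $z_n\in G$ with
$|z_n|\le Cn$ and $a(z_n)\le3\delta$ that has the following property.
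For each $g\in B(n^{-14})$ there is a $6\delta$-straight word $w$ such that
\[
\ell(w)\le Cn\qquad\text{and}\qquad d(w,z_ng)\le e^{-n}.
\]
\end{prp}

The exponential rate comes from the following result, which is the only deep
input of the paper.
It is \cite[Theorem B]{BI} of Boutonnet and Ioana, whose proof builds on
\cite{LV}.
The hypothesis in \cite{BI} is that $\theta(\Gamma)$ has a spectral gap on
$L^2(\SO(3))$.
For algebraic entries this is the theorem of Bourgain and Gamburd \cite{BG}.
We write $\lambda$ for the left regular representation of $G$ on $L^2(G)$.

\begin{thma}
Let $\Gamma$ be a countable dense subgroup of $G$ such that the matrices in
$\theta(\Gamma)$ have algebraic entries.
Then there are a finite set $F\subset\Gamma$ and a constant $C$ depending on
$\Gamma$ such that for all $\f\in L^2(G)$
\[
\sup_{|g|\le1}\|\lambda(g)\f-\f\|_2\le C\max_{g\in F}\|\lambda(g)\f-\f\|_2.
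\]
\end{thma}

By Lemma \ref{lm_dense}, this applies to the group generated by $h$ and $b$.

We reduce Proposition \ref{pr_small} to two lemmata.
The first one says that we can double the volume of a small set while keeping
the tilt under control.
Put $U=\{g\in G:a(g)<\delta\}$.

\begin{lem}\label{lm_expand}
There are a finite set $\Sigma$ of blocks and a number $\eta>0$ such that every
measurable $E\subset G$ satisfies
\[
\Vol(E\Sigma\cap U)\ge\min\{2\Vol(E),\eta\}.
\]
\end{lem}

The second one passes from sets of large volume to balls.

\begin{lem}\label{lm_triple}
Let $R\ge1$ and let $E\subset B(R)$ be a set of positive measure.
Then there is $z\in G$ such that
\[
B(c\Vol(E)^4R^{-12})\,z\subset EEE.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{pr_small}]
Let $E_0=B(e^{-2n})$ and $E_{i+1}=E_i\Sigma\cap U$.
We have $\Vol(E_0)\ge ce^{-12n}$.
By Lemma \ref{lm_expand}, there is $k\le Cn$ such that $E=E_k$ has volume at
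least $\eta$.

Every element of $E$ has the form $gs_1\cdots s_k$ with $g\in E_0$,
$s_i\in\Sigma$ and $a(gs_1\cdots s_i)<\delta$ for all $i$.
Since $a(g)<\delta$, the word $s_1\cdots s_k$ is $2\delta$-straight.
Its length is at most $Cn$, and $E\subset B(Cn)\cap U$.

Let $z_n$ be the element given by Lemma \ref{lm_triple}.
It belongs to $EEE$, so $|z_n|\le Cn$ and $a(z_n)\le3\delta$.
By \eqref{eq_conj}, for large $n$ we have
\[
z_nB(n^{-14})\subset B(cn^{-12})z_n\subset EEE.
\]
Thus for $g\in B(n^{-14})$ we can write $z_ng=g_1w_1g_2w_2g_3w_3$, where
$g_i\in E_0$ and the $w_i$ are $2\delta$-straight words of length at most $Cn$.
The word $w=w_1w_2w_3$ is $6\delta$-straight, and \eqref{eq_prod} gives
$d(w,z_ng)\le Cne^{-2n}\le e^{-n}$.
\end{proof}

It remains to prove the two lemmata.

\begin{proof}[Proof of Lemma \ref{lm_expand}]
Put $\eta_0=\Vol(B(1))/2$, and suppose first that $\Vol(E)\le\eta_0$.
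Since
\[
\int_G\Vol(E\cap Eg)\,dg=\Vol(E)^2,
\]
there is $g\in B(1)$ with $\Vol(E\cap Eg)\le\Vol(E)/2$.
Then $\Vol(E\triangle Eg)\ge\Vol(E)$.
We apply Theorem A to the indicator function of $E^{-1}$ and find $g'\in F$
with $\Vol(E\triangle Eg')\ge c\Vol(E)$.
The elements of $F$ are products of boundedly many factors $h^{\pm1}$ and
$b^{\pm1}$, so the same inequality holds for $g'=h$ or for $g'=b$ with a
smaller $c$.
Hence the set of joints $\Omega_1=\{1,h,b\}$ satisfies
\begin{equation}\label{eq_expand}
\Vol(E\Omega_1)\ge(1+c_0)\min\{\Vol(E),\eta_0\}
\end{equation}
for some $c_0>0$.
By passing to a subset, we see that \eqref{eq_expand} holds also when
$\Vol(E)>\eta_0$.

Using Lemma \ref{lm_two}, we define finite sets of joints
$\Omega_{k+1}=\Omega_kh^{N_k}\Omega_1$ with suitable integers $N_k$.
Multiplication by $h^{N_k}$ preserves volume, so \eqref{eq_expand} gives by
induction
\[
\Vol(E\Omega_k)\ge\min\{(1+c_0)^k\Vol(E),\eta_0\}
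\]
for all $E$, whatever the values of the $N_k$ are.
Fix $k$ such that $(1+c_0)^k\ge2|J|$.

By Lemma \ref{lm_two} again, there is $N$ such that $\Omega_kh^NJ$ consists of
joints.
For a sufficiently large $M$, the set
\[
\Sigma=h^M\Omega_kh^NJh^M
\]
consists of blocks.
The set $E'=Eh^M\Omega_kh^N$ has volume at least $\min\{2|J|\Vol(E),\eta_0\}$.
By \eqref{eq_steer}, there is $j\in J$ such that
$\Vol(E'j\cap U)\ge\Vol(E')/|J|$.
Since $Uh^M=U$, the lemma follows with $\eta=\eta_0/|J|$.
\end{proof}

The next proof is a version of the quasirandomness argument of Gowers
\cite{Gow}.
That argument takes care of rotations.
Translations are then written as commutators, a device used for random walks on
$G$ by Guivarc'h \cite{Gui} and Varj\'u \cite{Var}.

\begin{proof}[Proof of Lemma \ref{lm_triple}]
Let $A_E=\int_E\lambda(g)\,dg$ be the operator of convolution by $1_E$ from the
left.
We show that
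\begin{equation}\label{eq_holder}
\|(\lambda(g)-1)A_E\|\le CR^3|g|^{1/2}\qquad\text{for }|g|\le1.
\end{equation}

First let $g=\sigma\in\SO(3)$.
We can write
\[
A_E=\int_{|x|<R}A_x\lambda(\tau_x)\,dx,\qquad
A_x=\int_{\SO(3)}1_E(\theta\tau_x)\lambda(\theta)\,d\theta.
\]
Decompose $L^2(G)$ into irreducible representations of $\SO(3)$.
On one of dimension $2l+1$, the norm of $A_x$ is at most $(2l+1)^{-1/2}$ by the
Plancherel formula for $\SO(3)$.
The norm of $\lambda(\sigma)-1$ there is at most
$\min\{2,2l|\sigma|\}\le2(l|\sigma|)^{1/2}$.
Hence $\|(\lambda(\sigma)-1)A_x\|\le2|\sigma|^{1/2}$, and we get
\eqref{eq_holder} by integrating over $x$.

If $y$ is a unit vector, then we can apply this to the set
$\tau_y^{-1}E\subset B(R+1)$.
It follows that
\[
\|(\lambda(\tau_y\sigma\tau_y^{-1})-1)A_E\|\le CR^3|\sigma|^{1/2}.
\]
Given $|x|\le1$, there are a unit vector $y$ and a rotation $\sigma$ such that
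$y-\sigma y=x$ and $|\sigma|=|x|$.
Then $\tau_x=(\tau_y\sigma\tau_y^{-1})\sigma^{-1}$.
The left hand side of \eqref{eq_holder} is subadditive in $g$, so
\eqref{eq_holder} holds for translations, and then in general.

Consider the continuous function $\psi=1_E*1_E*1_E$.
By \eqref{eq_holder} and the Cauchy--Schwarz inequality,
\[
\|\lambda(g)\psi-\psi\|_\infty
\le\|(\lambda(g)-1)A_E1_E\|_2\|1_E\|_2\le CR^3|g|^{1/2}\Vol(E).
\]
On the other hand, $\psi$ has integral $\Vol(E)^3$ and vanishes outside
$B(3R)$, so $\psi(z)\ge c\Vol(E)^3R^{-3}$ at some point $z$.
Therefore $\psi(gz)>0$ for $|g|<c\Vol(E)^4R^{-12}$.
(This radius is at most 1 if $c$ is small, as $\Vol(E)\le CR^3$.)
Since $\psi$ vanishes outside $EEE$, the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation on large scales}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
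\label{sc_large}

Now we replace the unspecified ball of Proposition \ref{pr_small} by an
explicit set of targets.

\begin{prp}\label{pr_large}
There are constants $C_1,c_1>0$ such that the following holds.
Let $g\in G$, and suppose that $t=|v(g)|\ge C_1$, that $a(g)\le\delta$, and
that $v(g)$ makes an angle at most $\delta$ with ${\bf e}$.
Then there is a joint $w$ such that
\[
\ell(w)\le C_1t\qquad\text{and}\qquad d(w,g)\le e^{-c_1t}.
\]
\end{prp}

In view of Proposition \ref{pr_small}, it is enough to reach the target with an
error that is a large negative power of $t$.
We achieve this by using the same proposition many times with a parameter $m$
that is much smaller than $t$.
Each use allows a correction of size $m^{-14}$, and the next lemma shows that
these corrections add up.

\begin{lem}\label{lm_add}
Let $m$ be a sufficiently large integer and let $K$ be an integer with
$m^{15}\le K\le m^{32}$.
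Denote by $\mathcal W$ the set of $25\delta$-straight words of length at most
$CKm$.
\begin{enumerate}
\item There is $y\in G$ with $|y|\le CKm$ and $a(y)\le\delta$ such that for
each $x\in\R^3$ with $|x|\le Km^{-15}$, some $w\in\mathcal W$ satisfies
$d(w,y\tau_x)\le e^{-m/2}$.
\item For each $\sigma\in\SO(3)$ with $a(\sigma)\le12\delta$, some
$w\in\mathcal W$ satisfies $\|\theta(w)-\sigma\|\le e^{-m/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z=z_m$ be as in Proposition \ref{pr_small}.
Put $y_0=1$ and $y_i=y_{i-1}zj_i$ for $1\le i\le K$, where $j_i\in J$ is chosen
by \eqref{eq_steer} so that $a(y_i)<\delta$.
Let $y=y_K$.

Given $g_1,\ldots,g_K\in B(m^{-14})$, we define the perturbed sequence
$y_0'=1$, $y_i'=y_{i-1}'zg_ij_i$.
Proposition \ref{pr_small} provides $6\delta$-straight words $w_i$ of length at
most $Cm$ with $d(w_i,zg_i)\le e^{-m}$.
By \eqref{eq_prod},
\[
d(w_1j_1\cdots w_ij_i,y_i')\le CK^2me^{-m}\le e^{-m/2}
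\]
for all $i$.
Suppose that $a(y_i')\le14\delta$ for all $i$.
Then $a(w_1j_1\cdots w_ij_i)\le15\delta$, so the word $w=w_1j_1\cdots w_Kj_K$
is $21\delta$-straight, and it belongs to $\mathcal W$.
It remains to choose the $g_i$.

For (1), put $x'=\theta(y)x/K$ and let $g_i$ be the translation by
$\theta(y_{i-1}z)^{-1}x'$.
Then $|g_i|\le m^{-15}$ and $y_i'=\tau_{ix'}y_i$.
Thus $a(y_i')<\delta$ and $y_K'=y\tau_x$.

For (2), note that $\sigma\theta(y)^{-1}$ is a rotation by some angle
$\phi\in[0,\pi]$, and its tilt is at most $13\delta$.
Let $\zeta$ be the rotation about the same axis by $\phi/K$.
The tilt of a rotation about a fixed axis is a non-decreasing function of the
angle on $[0,\pi]$, so $a(\zeta^i)\le13\delta$ for $i\le K$.
Let
\[
g_i=\theta(y_{i-1}z)^{-1}\,\zeta\,\theta(y_{i-1}z).
\]
Then $|g_i|\le\pi/K<m^{-14}$ and $\theta(y_i')=\zeta^i\theta(y_i)$.
Thus $a(y_i')\le14\delta$ and $\theta(y_K')=\sigma$.
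\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_large}]
The word will have the form
\[
w=w_0u_0u_1h^Nu_2.
\]
The factor $u_1$ aims the helix $h^N$ at the target, $u_2$ corrects the
orientation, $u_0$ corrects the position, and $w_0$ removes the remaining
error.

Let $n=[ct]$, where $c$ is so small that $z=z_n$ satisfies $|z|\le\delta t/4$.
Let $m=[\log^2t]$.
Note that $e^{-m/2}$ tends to 0 faster than any power of $t$.
Let $y$ be given by Lemma \ref{lm_add}(1) with $K=m^{32}$, and put
\[
g'=(zy)^{-1}g.
\]
For large $t$ we have $|zy|\le\delta t/2$ and $a(zy)\le4\delta$.
Hence $a(g')\le5\delta$, $|v(g')|\le2t$, and $v(g')$ makes an angle at most
$6\delta$ with ${\bf e}$.

We use Lemma \ref{lm_add}(2) twice with $K=m^{15}$.
First we take $u_1$ such that $\theta(u_1){\bf e}$ is within $e^{-m/2}$ of
$v(g')/|v(g')|$, and we put $N=[\sqrt{10}\,|v(g')|]$.
Then $a(u_1h^N)\le7\delta$, so the tilt of $(u_1h^N)^{-1}g'$ is at most
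$12\delta$.
Thus we can take $u_2$ such that $u=u_1h^Nu_2$ satisfies
\[
\|\theta(u)-\theta(g')\|\le e^{-m/2}.
\]
The words $u_1$ and $u_2$ have length at most $Cm^{16}$, so the vector
$x=v(g')-v(u)$ satisfies
\[
|x|\le Cm^{16}+2te^{-m/2}\le m^{17}.
\]
By the definition of $x$, we have $d(\tau_xu,g')\le e^{-m/2}$.

Next, Lemma \ref{lm_add}(1) gives a word $u_0$ of length at most $Cm^{33}$ with
$d(u_0,y\tau_x)\le e^{-m/2}$.
Since $yg'=z^{-1}g$, we get from \eqref{eq_prod} that
\[
d(u_0u,z^{-1}g)\le Cte^{-m/2}.
\]
By \eqref{eq_conj}, the element $g_0=z^{-1}g(u_0u)^{-1}$ satisfies
$|g_0|\le Ct^2e^{-m/2}<n^{-14}$.

Finally, Proposition \ref{pr_small} gives $w_0$ with $d(w_0,zg_0)\le e^{-n}$.
As $g=zg_0u_0u$, the word $w=w_0u_0u$ satisfies $d(w,g)\le Cte^{-n}$ and
$\ell(w)\le Ct$.
The word $w_0$ is $6\delta$-straight, $u_0,u_1,u_2$ are $25\delta$-straight,
and $h^N$ is $0$-straight.
So $w$ is $81\delta$-straight, and it is a joint by Lemma \ref{lm_straight}.
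\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sc_proof}

We prove Theorem \ref{th_main}, using compactness to make the constant uniform.
If the theorem is false, then for each positive integer $k$ there are $T'$,
$T''$ and $L\ge k(1+D)$ for which the conclusion fails with $C=k$.
We suppress the dependence of these objects on $k$.
The conclusion gets weaker as $C$ grows.
So we reach a contradiction if we show that along a subsequence it holds with
some $C$ independent of $k$.

We begin with the two ends of the chain.
There is an affine function $f$, whose gradient $\nu$ is a unit vector, such
that $f\ge0$ on $T'$ and $f\le0$ on $T''$.
By Lemma \ref{lm_half}, after moving the whole configuration we may assume that
\[
T'=T,\qquad f\ge0\text{ on }H^+,\qquad\langle{\bf e},\nu\rangle\ge1/4.
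\]
The half-turn that maps $p_j$ to $p_{2-j}$ interchanges $H^+$ with $H^-$ and
$T$ with $h^{-1}T$, and it reverses ${\bf e}$.
Combining it with Lemma \ref{lm_half} for $T''$, we find $g''\in G$ such that
\[
T''=g''h^{-1}T,\qquad f\le0\text{ on }g''H^-,\qquad
\langle\theta(g''){\bf e},\nu\rangle\ge1/4.
\]
We have $|g''|\le D+C=o(L)$.
We pass to a subsequence along which $\nu$ and $\theta(g'')$ converge, and we
denote the limit of $\theta(g'')$ by $\sigma_5$.
The above inequalities imply $\sigma_5{\bf e}\ne-{\bf e}$.

The chain will follow a large copy of a closed polygon $P$ with vertices
$q_0,\ldots,q_4$ and $q_5=q_0$.
Let $q_0=0$, $q_1={\bf e}$ and $q_4=-\sigma_5{\bf e}$.
Take a plane containing these three points, let $q_3$ be a point outside it,
and let $q_2$ be the midpoint of $q_1q_3$.
Since $q_4\neq q_1$, the polygon $P$ does not intersect itself.
Let ${\bf e}_i$ be the unit vector pointing from $q_{i-1}$ to $q_i$.
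Then $\sigma_5{\bf e}={\bf e}_5$.
We choose rotations $\sigma_1=1$, $\sigma_2=\sigma_3$ and $\sigma_4$ with
$\sigma_i{\bf e}={\bf e}_i$.

From now on, the constants $C$ and the implied constants may depend on $P$.
We take a small number $\kappa>0$ depending on $P$, and then a small number
$\e\in(0,\kappa)$ depending on $P$ and $\kappa$.
Let $t=c_2L$, where $c_2>0$ depends only on $P$ and is specified at the end.
All estimates below hold for sufficiently large $k$.

By Lemma \ref{lm_dense}, for $i=1,3,4$ there is a joint $w_i$ independent of
$k$ with $\|\theta(w_i)-\sigma_i^{-1}\sigma_{i+1}\|\le\e$.
Let $l_i=|q_i-q_{i-1}|$ for $i=1,4,5$ and let $l_i=|q_i-q_{i-1}|-\kappa$ for
$i=2,3$.
The integers $N$ with $\|r_{N\alpha}-1\|\le\e$ have bounded gaps, so we can
choose such integers $N_1,\ldots,N_5$ with
$|N_i/\sqrt{10}-tl_i|\le\e t$.
Put
\[
A=h^{N_1}w_1h^{N_2},\qquad A'=h^{N_3}w_3h^{N_4}w_4h^{N_5}.
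\]

To leave room for the error of approximation, we push the target slightly away
from the plane $f=0$.
Let $s=e^{-c_1\kappa t/2}$, where $c_1$ is the constant of Proposition
\ref{pr_large}, and let $g^*=\tau_{-s\nu}g''$.
Following the polygon forwards from $q_0$ and backwards from $q_5$, we obtain
\begin{align*}
\theta(A)&=\sigma_2+O(\e),&v(A)&=t(q_2-\kappa{\bf e}_2)+O(\e t),\\
\theta(g^*A'^{-1})&=\sigma_2+O(\e),&
v(g^*A'^{-1})&=t(q_2+\kappa{\bf e}_2)+O(\e t).
\end{align*}
Hence the element $g=A^{-1}g^*A'^{-1}$ satisfies
\[
\theta(g)=1+O(\e),\qquad v(g)=2\kappa t{\bf e}+O(\e t).
\]
If $\e$ is small enough in terms of $\kappa$, then Proposition \ref{pr_large}
applies to $g$.
It gives a joint $w_2$ with $\ell(w_2)\le3C_1\kappa t$ and $d(w_2,g)\le s^2$.
We set
\[
W=Aw_2A'=h^{N_1}w_1h^{N_2}w_2h^{N_3}w_3h^{N_4}w_4h^{N_5}.
\]
By \eqref{eq_prod},
\begin{equation}\label{eq_final}
d(W,g^*)\le Cts^2.
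\end{equation}

We check that the chain of $W$ is embedded.
The tetrahedra that come from $h^{N_i}$ lie within distance $C\kappa t$ of the
side $[tq_{i-1},tq_i]$ of $tP$.
Those that come from $w_i$ lie within distance $C\kappa t$ of the vertex
$tq_i$.
If $\kappa$ is small enough, then two tetrahedra can overlap only if the sides
or vertices assigned to them have a point $tq_i$ in common.
If $1\le i\le4$, then both tetrahedra come from $h^{N_i}w_ih^{N_{i+1}}$, and
they do not overlap because $w_i$ is a joint.

The only remaining case is that one of them comes from $h^{N_1}$ and the other
from $h^{N_5}$.
The first is contained in $H^+$, so $f\ge0$ on it.
The second is $Wh^{-j}T$ for some $1\le j\le N_5$.
We have $f\le-s$ on $g^*h^{-j}T$.
By \eqref{eq_conj} and \eqref{eq_final}, it follows that
\[
f\le-s+Ct^2s^2<0\qquad\text{on }Wh^{-j}T.
\]
Thus the chain is embedded.

Its first tetrahedron is $T=T'$ and its last one is $Wh^{-1}T$.
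By \eqref{eq_final},
\[
\rho(Wh^{-1}T,T'')\le s+Cts^2\le2e^{-c_1c_2\kappa L/2}.
\]
Its length is between $t$ and $Ct$, so it is between $c_2L$ and $L$ if $c_2$ is
small enough.
The numbers $c_2$ and $\kappa$ do not depend on $k$.
This is the contradiction we were looking for, and Theorem \ref{th_main}
follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The gap of a ring}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sc_gap}

It remains to derive Theorem \ref{th_gap}.
For the upper bound, let $T_0$ and $T_1$ be mirror images of each other in a
common face.
We apply Theorem \ref{th_main} with $T'=T_1$, $T''=T_0$ and $L=n$.
For large $n$ we get an embedded chain $T_1,\ldots,T_k$ with $3\le k\le n$ and
$\rho(T_k,T_0)\le e^{-n/C}$.
The tetrahedron $T_k$ overlaps $T_0$ but it does not overlap $T_2$, so
$T_2\ne T_0$.
Hence $T_0,T_1,\ldots,T_k$ is a chain, and the gap of $T_1,\ldots,T_k$ is at
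most $e^{-n/C}$.

For the lower bound, let $T_0,T_1,\ldots,T_k$ be any chain with $1\le k\le n$.
A reflection in a face replaces the opposite vertex $x_0$ by
\[
\frac23(x_1+x_2+x_3)-x_0,
\]
where $x_1,x_2,x_3$ are the vertices of the face.
So the barycentric coordinates of the vertices of $T_k$ with respect to $T_0$
belong to $3^{-k}\Z$.
By \'Swierczkowski's theorem \cite{Swi}, we have $T_k\ne T_0$, so some vertex
$x$ of $T_k$ is not a vertex of $T_0$.

If the barycentric coordinates of two points differ by $(t_0,\ldots,t_3)$, then
the square of their distance is $(t_0^2+\ldots+t_3^2)/2$.
For distinct points, at least two of the $t_i$ are non-zero, since their sum is
0.
Hence $x$ is at distance at least $3^{-k}$ from every vertex of $T_0$, and
$\rho(T_0,T_k)\ge3^{-n}$.

\end{document}
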